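\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Metatheorems for nonlinear semigroups without range conditions]{Metatheorems for nonlinear semigroups without range conditions, optimal bounds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pischke's metatheorem extracts uniform bounds from formal proofs about the semigroup generated by an accretive operator satisfying a range condition. We extend it to quasi-accretive operators and their semigroups of integral solutions, with no range condition. For statements with closed premises and open conclusions, we further replace provability by truth for m-accretive operators. A single algorithm then computes bounds which are optimal up to any prescribed tolerance. Both results rest on a representation theorem: an accretive operator and a compatible semigroup always extend, on a larger Banach space, to an m-accretive operator and its Crandall--Liggett semigroup. Lastly, we prove one inequality which contains the asymptotic theorems of both Plant and Reich. It improves the known rates, removes a smoothness assumption from one of them, and bounds the number of exceptional time scales, with optimal order in $\ell_q$ for $q\geq2$.
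\end{abstract}

\maketitle

\section{Introduction}

Proof mining uses tools from logic to obtain quantitative information from qualitative proofs; see the monograph \cite{Koh08}. Its scope is described by logical metatheorems, which go back to Kohlenbach \cite{Koh05} and to Gerhardy and Kohlenbach \cite{GK}. Such a theorem specifies a formal system and a class of structures. It turns a proof of an existence statement in the system into a computable bound which is uniform over the class.

\medskip

One field of application is the Cauchy problem
\[
u'(t)\in-Au(t),\qquad u(0)=x\tag{$\dagger$}
\]
for an accretive operator $A$ on a Banach space $X$; see \cite{KKA,PP} and, for recent work on continuous-time dynamics, \cite{FP}. Crandall and Liggett \cite{CL} showed that $S(t)x=\lim_n(\Id+\frac tnA)^{-n}x$ defines a semigroup on $\overline{\dom A}$ under the range condition
\[
\overline{\dom A}\subseteq\ran(\Id+\lambda A)\quad\text{for }0<\lambda<\lambda_0.\tag*{$(RC)_{\lambda_0}$}
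\]
Building on \cite{Pis22}, Pischke \cite[Theorem 4.6]{Pis} proved a metatheorem for these semigroups. It has two restrictions. First, its bounds are valid only under the range condition, which already fails for the generator of rotations restricted to a circle. Second, it requires a proof in a particular system $H^\omega_p$. There $A$ is not extensional, and the semicontinuity of the semi-inner product is treated by assuming a modulus of uniform continuity.

\medskip

In this paper we remove the first restriction for all statements covered by \cite{Pis}, and the second for a large class of statements. The tool is Theorem \ref{thm:rep}: every accretive operator, together with any nonexpansive semigroup of its integral solutions, is a restriction of an m-accretive operator and its semigroup on a larger space. The same holds in the quasi-accretive case. Enlarging the space is unavoidable, as maximal accretive operators need not be m-accretive \cite{CL2}. The closest results known to us are the extension theorem for densely defined linear operators in \cite{Ext} and the nonlinear Hille--Yosida theorems, which produce a generator in $X$ itself under geometric hypotheses \cite{Bre,ReiHY}.

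\medskip

Our first metatheorem, Theorem \ref{thm:meta1}, covers the same formulas and gives the same complexity guarantees as Pischke's, which it contains as a special case. Proofs may use total resolvents and the exponential formula in an ambient space, and yet the bounds hold without a range condition. The second, Theorem \ref{thm:meta2}, concerns statements built from norm inequalities in which membership in $A$ occurs only as a hypothesis. Such a statement has uniform computable bounds \emph{if and only if} it is true for m-accretive operators, however this was proved. The bounds are computed from the statement alone and are optimal up to any given tolerance. Theorem \ref{thm:meta3} gives the corresponding equivalence for uniformly convex spaces, Hilbert spaces and similar classes.

\medskip

That truth in ultraproducts yields uniform bounds is a known principle, see Avigad and Iovino \cite{AI}. Its proof-theoretic counterparts \cite{GuK,KNW} obtain effective bounds from formal proofs. What we add is the representation theorem, which eliminates the range condition and reduces the computation of worst cases to real algebra.

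\medskip

Finally, we return to the two case studies of \cite{Pis}. These are the theorems of Plant \cite{Pla} and Reich \cite{Rei} that, in uniformly convex spaces, $\norm{(\Id+tA)^{-1}x-S(t)x}/t$ tends to $0$ as $t\to0$ and as $t\to\infty$, respectively. Theorem \ref{thm:meta3} predicts a rate of metastability which needs none of the continuity moduli used in \cite{Pis}. We obtain it explicitly from a single inequality, Theorem \ref{thm:PR}, which also improves both rates of convergence of \cite{Pis}.

\section{Preliminaries}

\subsection{Nonlinear semigroups and integral solutions}

All spaces are real. A functional $f\in X^*$ is \emph{norming} for $x$ if $\norm f\leq1$ and $f(x)=\norm x$. The bracket
\[
[x,y]:=\inf_{\mu>0}\frac{\norm{x+\mu y}-\norm x}{\mu}=\max\{f(y)\mid f\text{ norming for }x\}
\]
is upper semicontinuous, and the infimum is also the limit as $\mu\to0^+$. The semi-inner product of \cite{Pis} is $\langle y,x\rangle_s=\norm x[x,y]$.

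Let $\kappa\geq0$. An operator $A\subseteq X\times X$ is \emph{$\kappa$-accretive} if $A+\kappa\Id$ is accretive, that is, if
\begin{equation}\label{eq:acc}
(1-\lambda\kappa)\norm{x-y}\leq\norm{x-y+\lambda(u-v)}\quad\text{for }(x,u),(y,v)\in A,\ \lambda>0.
\end{equation}
Equivalently, $[x-y,u-v]\geq-\kappa\norm{x-y}$. For $\lambda>0$ with $\lambda\kappa<1$, the resolvent $J_\lambda=J^A_\lambda:=(\Id+\lambda A)^{-1}$ is then single-valued, and on its domain
\begin{equation}\label{eq:res}
\norm{J_\lambda x-y}\leq(1-\lambda\kappa)^{-1}\norm{x-y-\lambda v}\quad\text{for }(y,v)\in A.
\end{equation}
We put $J_0:=\Id$ and $A_\lambda:=(\Id-J_\lambda)/\lambda$, so that $(J_\lambda x,A_\lambda x)\in A$. The operator is \emph{m-$\kappa$-accretive} if $J_\lambda$ is total for one, equivalently every, such $\lambda$. Its graph is then closed.

A \emph{semigroup of type $\kappa$} on $D$ is a semigroup of maps $S(t):D\to D$, $t\geq0$, with $S(0)=\Id$ and continuous orbits, such that $S(t)$ is $e^{\kappa t}$-Lipschitz. A continuous $u:[0,\infty)\to X$ is an \emph{integral solution} for $A$ if
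\begin{equation}\label{eq:int}
\norm{u(t)-y}-\norm{u(s)-y}\leq\int_s^t\big([u(\tau)-y,-v]+\kappa\norm{u(\tau)-y}\big)\,d\tau
\end{equation}
for all $(y,v)\in A$ and $0\leq s\leq t$. We use the following classical results; see also \cite[Chapter 4]{Bar}.

\begin{theorem}[Crandall and Liggett \cite{CL}, B\'enilan \cite{Ben}]\label{thm:CLB}
Let $A$ be $\kappa$-accretive.
\begin{enumerate}[(a)]
\item Under $(RC)_{\lambda_0}$, the limit $S^A(t)x:=\lim_nJ^n_{t/n}x$ defines a semigroup of type $\kappa$ on $\overline{\dom A}$ whose orbits are integral solutions. If $(x,v)\in A$, $n>2\kappa t$ and $t/n<\lambda_0$, then
\begin{equation}\label{eq:CL}
\big\lVert S^A(t)x-J^n_{t/n}x\big\rVert\leq2te^{4\kappa t}\norm v/\sqrt n.
\end{equation}
\item If $A$ is m-$\kappa$-accretive, every integral solution $u$ with $u(0)\in\overline{\dom A}$ equals $S^A(\cdot)u(0)$.
\item Let $A$ be m-accretive. Let $p:[0,t]\to X$ be Lipschitz and a.e.\ differentiable, with $p(0)\in\overline{\dom A}$ and $F\in p'+Ap$ a.e.\ for some integrable $F$. Then $\norm{p(t)-S^A(t)p(0)}\leq\int_0^t\norm{F(s)}\,ds$.
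\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{$\kappa$-system} $(X,A,D,S)$ consists of a Banach space $X$, a $\kappa$-accretive operator $A$ on $X$, a closed set $D\subseteq X$ and a semigroup $S$ of type $\kappa$ on $D$ whose orbits are integral solutions for $A$. Both $A$ and $D$ may be empty. The system is \emph{proper} if $\emptyset\neq\dom A\subseteq D$. It is \emph{full} if $A$ is m-$\kappa$-accretive, $D=\overline{\dom A}$ and $S=S^A$.
\end{definition}

Besides the semigroups of Theorem \ref{thm:CLB}(a), proper systems include all semigroups of mild solutions of $(\dagger)$ on $\overline{\dom A}\neq\emptyset$, such as those generated under Kobayashi's tangential condition \cite{Kob}. In a proper system, \eqref{eq:int} and Gronwall's lemma give
\begin{equation}\label{eq:lip}
\norm{S(t)x-x}\leq te^{\kappa t}\norm v\quad\text{for }(x,v)\in A.
\end{equation}

\subsection{The underlying formal system and bound extraction}

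We follow the conventions of \cite{Koh08,Pis}. Let $\mathcal A^\omega[X,Y]$ be weakly extensional classical analysis in all finite types, with dependent choice $\mathrm{DC}$, over two abstract normed spaces $X,Y$. Each space carries a limit operator $C$ expressing completeness. Reals are coded in $\N^\N$, so that $=_\R$ and $\leq_\R$ are universal and $<_\R$ is existential.

A type is \emph{small} if it has the form $\N\to\dots\to\N\to\rho$ with $\rho\in\{\N,X,Y\}$, and \emph{admissible} if all its argument types are small. A $\forall$-formula ($\exists$-formula) is a quantifier-free formula preceded by universal (existential) quantifiers of admissible types. The type $\widehat\tau$ arises from $\tau$ by replacing $X,Y$ by $\N$. We write $\gtrsim$ for strong majorization, where $n\gtrsim x$ means $n\geq\norm x$ for vectors, and $\preceq$ for pointwise comparison of numbers or norms. The full set-theoretic type structure is denoted by $\mathcal S^\omega$.

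The sentences to be considered have the form
\[
\forall x^\delta\,\forall y\preceq_\sigma s(x)\,\forall z^\tau\big(\forall u^\N P_\forall(x,y,z,u)\to\exists v^\N Q_\exists(x,y,z,v)\big).\tag{$*$}
\]
Here $\delta$ has degree $1$, the types $\sigma,\tau$ are admissible, $s$ is a closed term, $P_\forall$ is a $\forall$-formula and $Q_\exists$ is an $\exists$-formula. We say that \emph{$N$ bounds $(*)$ at $x,z$} if
\[
\mathcal S^\omega\models\forall y\preceq_\sigma s(x)\big(\forall u\leq N\,P_\forall(x,y,z,u)\to\exists v\leq N\,Q_\exists(x,y,z,v)\big).
\]
Throughout, $\Delta$ is a set of sentences $\forall\underline a\,\exists\underline b\preceq\underline r\,\underline a\,\forall\underline c\,F_{qf}$ with admissible types, closed terms $\underline r$ and quantifier-free $F_{qf}$. We state the general bound extraction theorem in the form with additional constants in which it is applied in \cite{Pis22,Pis}.

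\begin{theorem}[\cite{GK,GuK}, {\cite[Chapter 17]{Koh08}}]\label{thm:GK}
Let $\mathcal T$ extend $\mathcal A^\omega[X,Y]$ by finitely many constants $\underline e$ of admissible types and by axioms which are $\forall$-formulas. Let $\underline e^*$ be closed terms of G\"odel's $T$. From a proof of $(*)$ in $\mathcal T+\Delta$ one can extract a partial functional $\Phi$, total and bar-recursively computable on majorizable arguments, with the following property. Over any two nontrivial Banach spaces, if the new axioms and $\Delta$ hold in $\mathcal S^\omega$, $\underline e^*n\gtrsim\underline e$ and $z^*\gtrsim z$, then $\Phi(x,z^*,n)$ bounds $(*)$ at $x,z$.

If $\widehat\tau$ has degree $1$, then $\Phi$ is total and computable. If $\mathrm{DC}$ is not used, then $\tau$ may be arbitrary and $\Phi$ belongs to G\"odel's $T$. Further constants of degree at most $1$ may be added, and their majorants then become arguments of $\Phi$.
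\end{theorem}

\section{Treating the range condition by enlarging the space}

\subsection{Lipschitz extensions and ultraproducts}

We need a version of McShane's extension formula \cite{McS} which tolerates errors.

\begin{lemma}\label{lem:ext}
Let $Z=\ell_\infty(\Gamma)$ and $L>0$. Let $(a_i,b_i,e_i)_i$ be a family in $Z\times Z\times[0,\infty)$ with $\norm{b_i-b_j}\leq L\norm{a_i-a_j}+e_i+e_j$ for all $i,j$. Then there is an $L$-Lipschitz map $T:Z\to Z$ with $\norm{Ta_i-b_i}\leq e_i$ for all $i$.
\end{lemma}
\begin{proof}
We may assume that the family is nonempty. Put $(Tz)(\gamma):=\inf_j\big(b_j(\gamma)+e_j+L\norm{z-a_j}\big)$. For every $i$ we have
\[
\lvert(Tz)(\gamma)-b_i(\gamma)\rvert\leq e_i+L\norm{z-a_i}.
\]
The upper estimate follows by taking $j=i$, and the lower one from the hypothesis and the triangle inequality. So $Tz\in Z$ and $\norm{Ta_i-b_i}\leq e_i$. Each coordinate of $T$ is an infimum of $L$-Lipschitz functions.
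\end{proof}

Let $\mathcal U$ be an ultrafilter and let $B_i$ be operators on Banach spaces $Y_i$. Their \emph{ultraproduct} is the operator $B$ on the Banach space ultraproduct $(Y_i)_{\mathcal U}$ which consists of all $([p_i],[q_i])$ such that $(p_i),(q_i)$ are bounded and $(p_i,q_i)\in B_i$ for $\mathcal U$-almost all $i$.

\begin{lemma}\label{lem:ultra}
Let $B_i$ be m-$\kappa_i$-accretive, where $\lim_{\mathcal U}\kappa_i=\kappa<\infty$. If $B\neq\emptyset$, then $B$ is m-$\kappa$-accretive. If moreover $\kappa_i=\kappa$ for all $i$, the pairs $(p_i,q_i)\in B_i$ and the times $t_i\geq0$ are bounded, and $t=\lim_{\mathcal U}t_i$, then $S^B(t)[p_i]=[S^{B_i}(t_i)p_i]$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:acc} passes to the limit. Let $\lim_{\mathcal U}\lambda_i=\lambda>0$ with $\lambda\kappa<1$, and let $(y_i)$ be bounded. Applying \eqref{eq:res} to representatives of some element of $B$, we see that $J^{B_i}_{\lambda_i}y_i$ is bounded on a set in $\mathcal U$. Then so is $(B_i)_{\lambda_i}y_i$. Hence $J^B_\lambda[y_i]$ exists and equals $[J^{B_i}_{\lambda_i}y_i]$, which proves the first claim. For $t>0$, the second follows by iterating this identity with $\lambda_i=t_i/n$ and using \eqref{eq:CL}. For $t=0$ it follows from \eqref{eq:lip}.
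\end{proof}

\subsection{The representation theorem}

Approximating a generator by $(\Id-S(h))/h$ and estimating the resulting resolvents along orbits is classical; see \cite{Bre,ReiHY}. Here we first merge $S(h)$ with the resolvent $J^A_h$ into one map on a space $\ell_\infty(\Gamma)$. The integral inequality \eqref{eq:int} makes this possible with an error of order $o(h)$.

\begin{theorem}\label{thm:rep}
For every $\kappa$-system $(X,A,D,S)$ there are a Banach space $Y$, containing $X$ as a closed subspace, and an m-$\kappa$-accretive operator $B$ on $Y$ such that
\[
A\subseteq B,\qquad D\subseteq\overline{\dom B},\qquad S^B(t)x=S(t)x\quad\text{for }x\in D,\ t\geq0.
\]
Moreover, $\norm{x-J^B_\lambda x}\leq9\sup_{\tau\leq\lambda}\norm{S(\tau)x-x}$ for $x\in D$ and $\lambda>0$ with $4\lambda\kappa\leq1$.
\end{theorem}
\begin{proof}
If $A$ and $D$ are both empty, take $Y=X$ and $B=0$. Otherwise, embed $X$ linearly and isometrically in $Z=\ell_\infty(\Gamma)$, where $\Gamma$ is the unit ball of $X^*$.

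Our indices are the pairs $i=(F,h)$ with $F\subseteq A$ finite and $0<h\leq1/(2\kappa+1)$. Take an ultrafilter on the sets $F$ which contains $\{F\mid F\supseteq F_0\}$ for every finite $F_0\subseteq A$, and an ultrafilter on the numbers $h$ which converges to $0$. Let $\mathcal U$ be their product, so that $\lim_{\mathcal U}=\lim_F\lim_h$. Put $L_h:=(1-h\kappa)^{-1}$, so that $1+h\kappa\leq e^{h\kappa}\leq L_h\leq2$. For $x\in D$ let
\[
e_i(x):=\max\Big(\{0\}\cup\big\{\norm{S(h)x-y}-L_h\norm{x-y-hv}\ \big\vert\ (y,v)\in F\big\}\Big).
\]

\emph{Step 1: the errors are negligible.} We claim that for every orbit $u=S(\cdot)x$ and every $t>0$,
\begin{equation}\label{eq:err}
\lim_{\mathcal U}\frac1h\int_0^te_i(u(\tau))\,d\tau=0.
\end{equation}
Fix $(y,v)\in A$ and let $\phi(\tau)$ be the integrand in \eqref{eq:int}. It is locally bounded and upper semicontinuous. With $w=u(\tau)-y$ we have
\[
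L_h\norm{w-hv}\geq(1+h\kappa)\big(\norm w+h[w,-v]\big)\geq\norm w+h\phi(\tau)-h^2\kappa\norm v.
\]
Together with \eqref{eq:int} on $[\tau,\tau+h]$, this gives
\[
\frac{\norm{u(\tau+h)-y}-L_h\norm{w-hv}}h\leq\frac1h\int_\tau^{\tau+h}\big(\phi(\sigma)-\phi(\tau)\big)\,d\sigma+h\kappa\norm v.
\]
The positive part of the right-hand side is bounded uniformly for $\tau\in[0,t]$ and tends to $0$ pointwise as $h\to0$. By dominated convergence, the expression in \eqref{eq:err} tends to $0$ as $h\to0$ for each fixed $F$. This proves the claim.

\medskip

\emph{Step 2: the operator.} Consider the triples $(x,S(h)x,e_i(x))$ for $x\in D$ and $(y+hv,y,0)$ for $(y,v)\in F$. They satisfy the hypothesis of Lemma \ref{lem:ext} with $L=L_h$. For two triples of the first kind, this holds as $S$ has type $\kappa$. For two of the second kind it is \eqref{eq:acc}, and for a mixed pair it is the definition of $e_i$. We obtain an $L_h$-Lipschitz map $T_i:Z\to Z$ with
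\[
\norm{T_ix-S(h)x}\leq e_i(x)\quad(x\in D),\qquad T_i(y+hv)=y\quad((y,v)\in F).
\]
Put $B_i:=(\Id-T_i)/h$ and $\kappa_i:=(L_h-1)/h=\kappa L_h\leq2\kappa$. Then $B_i+\kappa_i\Id$ is a positive multiple of $\Id-T_i/L_h$. As $T_i/L_h$ is a nonexpansive self-map of $Z$, this operator is accretive, and it is m-accretive by the contraction principle. So $B_i$ is m-$\kappa_i$-accretive, and $\lim_{\mathcal U}\kappa_i=\kappa$.

Let $Y:=(Z)_{\mathcal U}$, which contains $X$ through the constant families, and let $B$ be the ultraproduct of the $B_i$. Since $B_i(y+hv)=v$ for $(y,v)\in F$, we have $A\subseteq B$.

\medskip

\emph{Step 3: a difference inequality.} Fix $x\in D$ and let $u=S(\cdot)x$. If $(p,q)\in B_i$, then $T_ip=p-hq$, and hence
\[
\norm{u(\tau+h)-p+hq}\leq e_i(u(\tau))+L_h\norm{u(\tau)-p}.
\]
By convexity, $(\norm w-\norm{w+hq})/h\leq(\norm{w-\mu q}-\norm w)/\mu$ for all $w\in Z$ and $\mu>0$. Taking $w=u(\tau+h)-p$, we get
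\begin{equation}\label{eq:diff}
\begin{split}
\frac{\norm{u(\tau+h)-p}-\norm{u(\tau)-p}}h&\leq\frac{\norm{u(\tau+h)-p-\mu q}-\norm{u(\tau+h)-p}}\mu\\
&\qquad+\kappa_i\norm{u(\tau)-p}+\frac{e_i(u(\tau))}h.
\end{split}
\end{equation}
The integral of the left-hand side over $\tau\in[s,t]$ equals
\begin{equation}\label{eq:tele}
\frac1h\int_0^h\big(\norm{u(t+\sigma)-p}-\norm{u(s+\sigma)-p}\big)\,d\sigma.
\end{equation}

\emph{Step 4: the domain.} Let $\lambda>0$ with $4\lambda\kappa\leq1$, so that $\lambda\kappa_i\leq1/2$. Put
\[
p_i:=J^{B_i}_\lambda x,\qquad q_i:=\frac{x-p_i}\lambda,\qquad\pi_i:=\norm{x-p_i},\qquad\rho_i:=\sup_{\tau\leq\lambda+h}\norm{u(\tau)-x}.
\]
For $\tau\leq\lambda+h$, the number $\norm{u(\tau)-p_i}$ differs from $\pi_i$ by at most $\rho_i$, and $\norm{u(\tau)-p_i-\lambda q_i}\leq\rho_i$. Integrating \eqref{eq:diff} over $[0,\lambda]$ with $\mu=\lambda$ and using \eqref{eq:tele}, we find
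\[
-2\rho_i\leq(2\rho_i-\pi_i)+\tfrac12(\pi_i+\rho_i)+\epsilon_i,
\]
where $\lim_{\mathcal U}\epsilon_i=0$ by \eqref{eq:err}. Thus $\pi_i\leq9\rho_i+2\epsilon_i$. So $(p_i,q_i)$ is bounded on a set in $\mathcal U$ and defines an element of $B$. It follows that $J^B_\lambda x=[p_i]$ satisfies the stated estimate, and letting $\lambda\to0$ gives $x\in\overline{\dom B}$.

By this step or by Step 2, $B$ is nonempty. It is therefore m-$\kappa$-accretive by Lemma \ref{lem:ultra}.

\medskip

\emph{Step 5: the semigroup.} Now let $(p,q)=([p_i],[q_i])$ be any element of $B$, and let $\mu>0$. On compact intervals, the functions $\tau\mapsto\norm{u(\tau)-p_i}$ and $\tau\mapsto\norm{u(\tau)-p_i-\mu q_i}$ are uniformly bounded and equicontinuous. They therefore converge uniformly along $\mathcal U$, as do their translates by $h$. Integrate \eqref{eq:diff} over $[s,t]$ and pass to the limit, using \eqref{eq:err} and \eqref{eq:tele}. This gives
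\[
\norm{u(t)-p}-\norm{u(s)-p}\leq\int_s^t\left(\frac{\norm{u(\tau)-p-\mu q}-\norm{u(\tau)-p}}\mu+\kappa\norm{u(\tau)-p}\right)d\tau.
\]
Letting $\mu\to0$, dominated convergence shows that $u$ is an integral solution for $B$. By Theorem \ref{thm:CLB}(b), $u=S^B(\cdot)x$.
\end{proof}

Thus the $\kappa$-systems are exactly the restrictions of full ones. Every metric space embeds isometrically in a Banach space, so the case $A=\emptyset$ gives the following.

\begin{corollary}
Every semigroup of type $\kappa$ on a complete metric space is, up to isometry, the restriction to an invariant set of the semigroup generated by an m-$\kappa$-accretive operator.
\end{corollary}

\section{Treating nonlinear semigroups of integral solutions}

From now on $\kappa\in\N$. This excludes no system, as $\kappa$ may always be increased.

\subsection{The formal system and its metatheorem}

The system $\mathcal G^\omega$ describes a proper $\kappa$-system on $X$ together with a full extension on $Y$. It adds the following constants to $\mathcal A^\omega[X,Y]$:
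\begin{itemize}
\item $\kappa$ of type $\N$, $c$ and $d$ of type $X$, and $\iota$ of type $X\to Y$;
\item characteristic functions $\chi_A,\chi_D$, through which $v\in Ax$ and $x\in D$ are quantifier-free formulas;
\item $J^A$ and $S$ of type $\N^\N\to(X\to X)$, and the duality selection $j$ of \cite[Section 3.2]{Pis};
\item their counterparts $\chi_B,\chi_{D^B},J^B,S^B,j^B$ over $Y$.
\end{itemize}
In the axioms, free variables are universally quantified, and times $s,t$ stand for absolute values of real variables. Reciprocals are treated as in \cite{Pis22}. The term $C(x\upharpoonright v)$ from \cite[Section 4.1]{Pis} names the point of $\overline{\dom A}$ given by a sequence $x$ with witnesses $v$. The first group of axioms reads:
\begin{enumerate}[(G1)]
\item $\chi_A,\chi_D\leq1$ and $d\in Ac$. Further, $v\in Ax\to x\in D$ and $v_0\in Ax_0\to C(x\upharpoonright v)\in D$.
\item $j_{u,v}x$ is linear with $\langle x,j_{u,v}x\rangle=\norm x^2$ and $\lvert\langle y,j_{u,v}x\rangle\rvert\leq\norm x\norm y$. If $u\in Ax$ and $v\in Ay$, then $\langle u-v,j_{u,v}(x-y)\rangle\geq-\kappa\norm{x-y}^2$.
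\item $J^A_0x=x$. If $\lambda>0$, $2\lambda\kappa<1$ and $\lambda^{-1}(x-y)\in Ay$, then $\lambda^{-1}(x-J^A_\lambda x)\in A(J^A_\lambda x)$.
\item If $x,y\in D$, then $S(t)x\in D$, $S(0)x=x$, $S(t+s)x=S(t)S(s)x$ and $\norm{S(t)x-S(t)y}\leq e^{\kappa t}\norm{x-y}$.
\end{enumerate}
We add the same axioms over $Y$, with $\iota c,\iota d$ in place of $c,d$, and also:
\begin{enumerate}[(G1),start=5]
\item $\iota$ is a linear isometry, $v\in Ax\to\iota v\in B(\iota x)$, and $x\in D\to\iota x\in D^B\land\iota S(t)x=S^B(t)\iota x$.
\item If $\lambda>0$ and $2\lambda\kappa<1$, then $\lambda^{-1}(y-J^B_\lambda y)\in B(J^B_\lambda y)$ for every $y^Y$.
\item If $w\in By$ and $m>2\kappa t$, then $\big\lVert S^B(t)y-(J^B_{t/m})^my\big\rVert\leq2te^{4\kappa t}\norm w/\sqrt m$.
\end{enumerate}
No range condition is imposed on $A$. Note also that the semigroup law holds for the actual composition of the maps $S(t)$, which in $H^\omega_p$ has to be replaced by a coded version.

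\begin{theorem}\label{thm:meta1}
Suppose that $\mathcal G^\omega+\Delta$ proves $(*)$, where $(*)$ and $\Delta$ do not involve $Y$. Then one can extract a functional $\Phi$, with all the computability properties of Theorem \ref{thm:GK}, such that the following holds. Let $(X,A,D,S)$ be any proper $\kappa$-system with $X\neq\{0\}$, let $(c,d)\in A$, and assume $\mathcal S^\omega\models\Delta$. If $n\geq\kappa,\norm c,\norm d$ and $z^*\gtrsim z$, then $\Phi(x,z^*,n)$ bounds $(*)$ at $x,z$.

Here $j$ is any selection satisfying (G2), with canonically coded values. The terms $S(t)x$ and $J^A_\lambda x$, the latter for $2\lambda\kappa<1$, have their usual values where these exist, and the value $0$ in all other cases.
\end{theorem}
\begin{proof}
The new constants have admissible types. In every axiom, the premises are quantifier-free or strict inequalities, and the conclusions are quantifier-free, equations or weak inequalities. So the axioms are equivalent to $\forall$-formulas.

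Given a proper system, interpret $Y$ and $B$ by Theorem \ref{thm:rep}, $\iota$ by the inclusion and $D^B$ by $\overline{\dom B}$. A selection as in (G2) exists on both spaces: take $j_{u,v}z=\norm zf$, where $f$ is norming for $z$ and $f(u-v)=[z,u-v]$. Then (G1)--(G4) hold by definition, (G5) and (G6) hold by Theorem \ref{thm:rep}, and (G7) is \eqref{eq:CL}.

It remains to majorize the constants in terms of $n$. This is immediate for $\kappa,c,d,\iota$ and the characteristic functions. For $j$ and $j^B$ it follows from $\lvert\langle y,j_{u,v}x\rangle\rvert\leq\norm x\norm y$, as in \cite{KL,Pis}. Let $\norm x\leq m$ and $\lambda,t\leq T$. By \eqref{eq:res} and \eqref{eq:lip}, applied to $(c,d)$, we have
\[
\norm{J^A_\lambda x}\leq n+2(m+n+Tn),\qquad\norm{S(t)x}\leq n+e^{nT}(m+n+Tn),
\]
and the same holds over $Y$. A real whose code is majorized by $\alpha$ is at most $T:=\alpha(0)+1$. Hence the monotone functional $(\alpha,m)\mapsto n+3^{nT+1}(m+n+Tn)$ majorizes $J^A,S,J^B$ and $S^B$. Theorem \ref{thm:GK} now applies, and its conclusion does not involve $Y$.
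\end{proof}

\begin{remark}
The remaining constants of $H^\omega_p$, such as $\lambda_0$ and $\omega^S$, have degree at most $1$, and its axioms beyond the base system are universal. Adding these constants, and putting these axioms and $\kappa=0$ into $\Delta$, we recover \cite[Theorem 4.6]{Pis}. The only difference is that resolvents of order $\lambda\geq\lambda_0$ no longer have to be set to $0$.
\end{remark}

\subsection{Elementary statements}

In Theorem \ref{thm:meta1}, provability cannot simply be replaced by truth. The extensionality statement $x=y\land v\in Ax\to v\in Ay$ is true, but it has no bound even for $A=\Id$ on $\R$ (compare \cite{Pis22}). We therefore single out statements in which $A$ enters only through hypotheses.

\begin{definition}
Take vector variables $x_i,v_i,z_i$ and real variables $r_i$ for $i\in\N$. \emph{Vector terms} are built from the atoms $x_i,v_i,z_i$ and $S(\lvert r_j\rvert)x_i$ by addition and by multiplication with real terms. \emph{Real terms} are built from rationals, the $r_i$ and norms of vector terms by $+$, $\cdot$ and $\max$.

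A \emph{valuation} in a proper system assigns values to all variables such that $(x_i,v_i)\in A$ for all $i$. For nondecreasing $\beta:\N\to\N$, it is \emph{$\beta$-bounded} if $\norm{x_i},\norm{v_i},\norm{z_i},\lvert r_i\rvert\leq\beta(i)$ for all $i$.

An \emph{elementary statement} is a sequence $\theta=(P_m,Q_m)_{m\in\N}$ of pairs of real terms. It \emph{holds} in a system if every valuation satisfies
\[
\forall m\,(P_m\leq0)\to\exists m\,(Q_m>0).
\]
A number $N$ is a \emph{bound for $\theta$ at $\beta$} in a class of systems if all $\beta$-bounded valuations in the class satisfy this implication with both quantifiers restricted to $m\leq N$.
\end{definition}

Equations between terms can be used as premises. Thus $J_\lambda z$ is named by a variable $x_i$ with $x_i+\lambda v_i=z$. A point $z\in\overline{\dom A}$ and its image $z'=S(t)z$ are named by the premises $\norm{z-x_{i_k}}\leq2^{-k}$ and $\norm{z'-S(t)x_{i_k}}\leq3^{\kappa T}2^{-k}$ for $k\in\N$, where $t\leq T\in\N$. The premise $[z,z']\geq r$ is a countable conjunction of norm inequalities, so the bracket needs no modulus. Parameters from $\N$ or $\N^\N$, such as an error and a counterfunction, are absorbed into the sequence $\theta$, which our algorithms read as an oracle.

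For a real term $P$, let $V_\kappa(P,\beta)$ be its infimum over all $\beta$-bounded valuations in all proper $\kappa$-systems. We now compute this worst case. The reduction to finitely many points of a graph is in the spirit of performance estimation in Hilbert spaces \cite{RTBG}, and the treatment of the norm is related to the decision procedure for normed spaces in \cite{SAH}.

\begin{lemma}\label{lem:value}
The infimum $V_\kappa(P,\beta)$ is attained in a full system, and it is a computable real, uniformly in $\kappa,P,\beta$. If $S$ does not occur in $P$, it is an algebraic number which can be computed exactly.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:rep}, every valuation in a proper system is a valuation in a full one, with the same values for all terms. By Lemma \ref{lem:ultra}, an ultraproduct of $\beta$-bounded valuations in full systems is again such a valuation, and each real term takes the limit of its values. Applying this to a minimizing sequence shows that the infimum is attained.

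\medskip

Suppose first that $S$ does not occur. Let $\xi_1,\dots,\xi_p$ list $x_0,v_0$ and the vector variables of $P$, where $x_i$ and $v_i$ are always listed together. Let $\Sigma$ consist of these variables, the differences $x_i-x_j$ of listed variables, and all vector subterms of $P$. For $\sigma\in\Sigma$ introduce unknowns $\nu_\sigma\in\R$ and $f_\sigma\in\R^p$. Replace each $\norm\sigma$ by $\nu_\sigma$. Then $P$ becomes a semialgebraic function $\widetilde P(r,\nu)$, and each $\sigma$ becomes a linear combination of the $\xi_l$ with a semialgebraic coefficient vector $a_\sigma(r,\nu)\in\R^p$. Consider the conditions
\begin{equation}\label{eq:semi}
f_\sigma\cdot a_\sigma=\nu_\sigma,\qquad\lvert f_{\sigma'}\cdot a_\sigma\rvert\leq\nu_\sigma,\qquad f_{x_i-x_j}\cdot(a_{v_i}-a_{v_j})\geq-\kappa\,\nu_{x_i-x_j}
\end{equation}
for all $\sigma,\sigma'\in\Sigma$ and all listed $x_i,x_j$, together with the bounds which $\beta$ imposes on the $\nu_{\xi_l}$ and on the real variables of $P$.

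Every $\beta$-bounded valuation gives a solution with $\widetilde P=P$. Indeed, take $\nu_\sigma=\norm\sigma$ and $f_\sigma=(f(\xi_1),\dots,f(\xi_p))$, where $f$ is norming for $\sigma$ and, for $\sigma=x_i-x_j$, attains $[x_i-x_j,v_i-v_j]$.

Conversely, given a solution, let $\xi_l$ be the vector $(f_{\sigma'}(l))_{\sigma'\in\Sigma}$ of $\ell_\infty(\Sigma)$. By induction on terms, each $\sigma$ has the value $(f_{\sigma'}\cdot a_\sigma)_{\sigma'}$ and the norm $\nu_\sigma$, and the $\sigma$-th coordinate functional is norming for it. By the last condition in \eqref{eq:semi}, the listed pairs $(x_i,v_i)$ form a $\kappa$-accretive operator. Theorem \ref{thm:rep}, with $D=\emptyset$, extends it to a full system. Give the unlisted pairs the value $(x_0,v_0)$ and all other unused variables the value $0$. This is a $\beta$-bounded valuation with $P=\widetilde P$.

So $V_\kappa(P,\beta)$ is the infimum of a semialgebraic function on a semialgebraic set, both explicitly defined over $\mathbb Q$. Tarski's quantifier elimination \cite{Tar} computes it exactly.

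\medskip

In general, take $n>2\kappa\beta(j)$ for all $r_j$ in $P$, and let $V^{(n)}$ be the infimum over full systems obtained when each atom $S(\lvert r_j\rvert)x_i$ is replaced by $J^n_{\lvert r_j\rvert/n}x_i$. To express the latter, put $x'_0:=x_i$ and introduce new graph variables $(x'_l,v'_l)$, $1\leq l\leq n$, subject to no bounds but to
\[
\norm{x'_l+\tfrac1n\lvert r_j\rvert v'_l-x'_{l-1}}=0.
\]
In a full system these equations are solvable and force $x'_n=J^n_{\lvert r_j\rvert/n}x_i$. Add their vector subterms to $\Sigma$ and the equations to \eqref{eq:semi}. The argument above then computes $V^{(n)}$.

By \eqref{eq:lip} and \eqref{eq:CL}, the atoms and their replacements have computable bounds independent of $n$, and they differ by at most a computable multiple of $n^{-1/2}$. By induction on terms, $P$ is Lipschitz in its atoms on bounded sets, with a computable constant. Hence $\lvert V_\kappa(P,\beta)-V^{(n)}\rvert\leq K/\sqrt n$ for a computable $K$.
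\end{proof}

\subsection{Bounds from truth}

We can now prove the second metatheorem.

\begin{theorem}\label{thm:meta2}
There is a partial computable functional $\Psi$ such that, for every $\kappa\in\N$ and every elementary statement $\theta$, the following are equivalent:
\begin{enumerate}
\item $\theta$ holds in all full $\kappa$-systems;
\item $\theta$ holds in all proper $\kappa$-systems;
\item $\Psi(\kappa,\theta,\beta,k)$ is defined for all nondecreasing $\beta$ and all $k\in\N$.
\end{enumerate}
Whenever $N=\Psi(\kappa,\theta,\beta,k)$ is defined, every $\beta$-bounded valuation in a proper $\kappa$-system satisfies
\[
\forall m\leq N\,(P_m\leq2^{-k-N-2})\to\exists m\leq N\,(Q_m>2^{-k-N-2}).
\]
This bound is optimal up to $2^{-k}$: some $\beta$-bounded valuation in a full $\kappa$-system satisfies $P_m,Q_m<2^{-k}$ for all $m<N$. For all sufficiently large $k$, $N$ is the least bound for $\theta$ at $\beta$. If $S$ does not occur in $\theta$, the least bound itself is computable from $\kappa,\theta,\beta$.
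\end{theorem}
\begin{proof}
Put $\theta_N:=\max_{m\leq N}\max(P_m,Q_m)$ and $V_N:=V_\kappa(\theta_N,\beta)$. The sequence $(V_N)$ is nondecreasing. As the infimum is attained, $N$ is a bound if and only if $V_N>0$.

Let $\epsilon_N:=2^{-k-N-2}$. For $N=0,1,\dots$, use Lemma \ref{lem:value} to compute a rational $q_N$ with $\lvert q_N-V_N\rvert<\epsilon_N$. Let $\Psi$ return the first $N$ with $q_N>2\epsilon_N$. Then $V_N>\epsilon_N$, which gives the displayed implication. If $N>0$, then also $V_{N-1}<3\epsilon_{N-1}<2^{-k}$, which gives optimality.

If some $V_N$ is positive, the search terminates because $\epsilon_N\to0$. For large $k$ it stops at the first such $N$. If $S$ does not occur, then $V_N>0$ is decidable, so this first $N$ can be computed directly.

It remains to prove the equivalence. Every valuation is $\beta$-bounded for some $\beta$, so (3) implies (2), and (2) trivially implies (1). Suppose that (3) fails at some $\beta$ and $k$. Then for each $N$ there is a $\beta$-bounded valuation in a full system with $\theta_N\leq0$. By Lemma \ref{lem:ultra}, their ultraproduct along a free ultrafilter on $\N$ is a valuation in a full system with $P_m\leq0$ and $Q_m\leq0$ for all $m$. So (1) fails.
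\end{proof}

The space $Y$ of Theorem \ref{thm:rep} need not inherit the geometry of $X$. Geometric hypotheses can nevertheless be treated by turning them into premises. Let $\gamma=(\gamma_l)$ be a sequence of real terms in the variables $z_i,r_i$ only, and let $\mathcal K_\gamma$ be the class of Banach spaces in which all $\gamma_l$ are everywhere nonpositive. Examples are Hilbert spaces, and the spaces with a given modulus of uniform convexity or uniform smoothness. Let $\lambda_0\in\mathbb Q_{>0}\cup\{\infty\}$ be such that $2\lambda\kappa\leq1$ for all $\lambda<\lambda_0$.

\begin{theorem}\label{thm:meta3}
Let $\mathfrak C$ be either the class of $\kappa$-systems $(X,A,\overline{\dom A},S^A)$ with $X\in\mathcal K_\gamma$, $A\neq\emptyset$ and $(RC)_{\lambda_0}$, or the class of full $\kappa$-systems with $X\in\mathcal K_\gamma$. An elementary statement $\theta$ holds throughout $\mathfrak C$ if and only if it has a bound in $\mathfrak C$ at every $\beta$. In that case a bound is computable from $\kappa,\lambda_0,\gamma,\theta,\beta$.
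\end{theorem}
\begin{proof}
Bounds imply truth as before. Suppose that $\theta$ holds in $\mathfrak C$. By doubling indices, we may assume that it uses only variables of even index. Let $W$ be the set of all $x_i$ in the first case, and the set of all rational linear combinations of vector variables in the second. By a G\"odel numbering, assign distinct odd indices $o=o(w,\lambda)$ to the pairs of $w\in W$ and rational $\lambda\in(0,\lambda_0)$, such that $o$ exceeds all indices in $w$. Let $\theta'$ arise from $\theta$ by interleaving the following premises, each paired with the term $Q=0$:
\begin{itemize}
\item $\norm{x_o+\lambda v_o-w}\leq0$ for all $o=o(w,\lambda)$;
\item all instances of $\gamma_l\leq0$ at rationals and at rational linear combinations of vector variables.
\end{itemize}

We claim that $\theta'$ holds in every full system, say with operator $B$. Take a valuation satisfying its premises. The closed span $X_0$ of the vector variables belongs to $\mathcal K_\gamma$ by density. Let $A_0\subseteq B$ be the closure of $\{(x_i,v_i)\mid i\in\N\}$. Then $(J^B_\lambda w,B_\lambda w)\in A_0$ for $w\in W$ and rational $\lambda\in(0,\lambda_0)$. By \eqref{eq:res},
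\[
\norm{J^B_\lambda w-J^B_\mu w'}\leq2\norm{w-w'}+2\lvert\lambda-\mu\rvert\norm{B_\mu w'}.
\]
So this inclusion extends to all $\lambda\in(0,\lambda_0)$ and all $w$ in the closure of the values of $W$, which is $\overline{\dom A_0}$ or $X_0$, respectively. Thus $A_0$ defines a member of $\mathfrak C$ on $X_0$. By the exponential formula, $S^{A_0}$ is a restriction of $S^B$. All terms therefore keep their values in this member, and so some $Q_m$ is positive. This proves the claim.

Now take a $\beta$-bounded valuation in a member of $\mathfrak C$. Redefine its variables of odd index recursively: put $(x_o,v_o):=(J_\lambda w,A_\lambda w)$ for $o=o(w,\lambda)$, give the other odd pairs the value $(x_0,v_0)$, and set the remaining odd variables to $0$. The result satisfies all new premises. By \eqref{eq:res}, applied to $(x_0,v_0)$, it is $\beta'$-bounded for some nondecreasing $\beta'$ computable from the data. Hence $\Psi(\kappa,\theta',\beta',0)$ is a bound for $\theta$ at $\beta$ in $\mathfrak C$.
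\end{proof}

\begin{remark}
The truth of $\theta$ may be established by any means, including extensionality, weak compactness and the axiom of choice. On the other hand, Theorems \ref{thm:meta2} and \ref{thm:meta3} give no complexity estimate. None is possible, since every true $\Pi^0_2$-sentence gives a family of elementary statements with constant terms. Such estimates come from formal proofs, through Theorem \ref{thm:meta1}.
\end{remark}

\section{Two applications}

Let $(X,A,D,S)$ be a proper $0$-system. Fix $(x,v)\in A$ and $b>0$ with $\norm v\leq b$. We assume that $J_tx$ exists for $0<t<\lambda_0\leq\infty$, which is a range condition at the single point $x$. Put
\[
a(t):=\norm{A_tx},\qquad E(t):=\frac{\norm{J_tx-S(t)x}}t.
\]
Let $X$ be uniformly convex. Under $(RC)_{\lambda_0}$, Plant \cite{Pla} proved that $E(t)\to0$ as $t\to0$. For $\lambda_0=\infty$, Reich \cite{Rei} proved that $E(t)\to0$ as $t\to\infty$.

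We use a \emph{convex} modulus, that is, a convex function $\eta:[0,2]\to[0,1]$ which vanishes exactly at $0$ and satisfies
\[
\norm{y+z}\leq2-2\eta(\norm{y-z})\quad\text{for }\norm y,\norm z\leq1.
\]
Such an $\eta$ is strictly increasing. Convexity is no real restriction. If $\delta$ is the modulus of convexity of $X$, then $\delta(s)/s$ is nondecreasing \cite{Fig}. So $\eta(\varepsilon):=\int_0^\varepsilon\delta(s)s^{-1}\,ds$ is a convex modulus with $\eta(\varepsilon)\geq\delta(\varepsilon/2)$.

\subsection{A common inequality}

We regard $p(t):=J_tx$ as a solution of $(\dagger)$ with the forcing term $p'(t)+A_tx$. Related comparisons for nonexpansive maps appear in the work of Neyman \cite{Ney} and Vigeral \cite{Vig} on repeated games. The following estimate of the forcing term is an infinitesimal form of Plant's use of uniform convexity.

\begin{lemma}\label{lem:defect}
The curve $p$ is $b$-Lipschitz on $[0,\lambda_0)$ and a.e.\ differentiable. The function $a$ is nonincreasing, locally Lipschitz and at most $b$. For almost all $t$, the number $\psi(t):=\norm{p'(t)+A_tx}$ satisfies $\psi(t)\leq2b$ and
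\[
2b\,\eta\big(\psi(t)/b\big)\leq-ta'(t).
\]
\end{lemma}
\begin{proof}
Write $w(t):=A_tx$. By \eqref{eq:res}, $\norm{p(t)-x}\leq tb$, so $a\leq b$. For $0<s<t$, applying \eqref{eq:res} to $(p(t),w(t))\in A$ gives
\[
\norm{p(s)-p(t)}\leq\norm{x-p(t)-sw(t)}=(t-s)a(t).
\]
Hence $p$ is $b$-Lipschitz, and $w$ and $a$ are locally Lipschitz. Also $ta(t)\leq sa(s)+(t-s)a(t)$, so $a(t)\leq a(s)$. As $X$ is reflexive, $p$ is a.e.\ differentiable, with $\norm{p'(t)}\leq a(t)$. In particular $\psi\leq2a\leq2b$.

Let $p$ and $a$ be differentiable at $t$. If $a(t)=0$, then $\psi(t)=0$ and the claim is clear. Otherwise let $f$ be norming for $w(t)$. The function $a-f\circ w$ is nonnegative and vanishes at $t$, so $a'(t)=f(w'(t))$. Since $tw'=-p'-w$, we obtain $-ta'=a+f(p')$. Uniform convexity, applied to $w/a$ and $-p'/a$, yields
\[
a-f(p')\leq\norm{w-p'}\leq2a-2a\,\eta(\psi/a).
\]
Thus $2a\,\eta(\psi/a)\leq-ta'$. Finally $b\,\eta(\psi/b)\leq a\,\eta(\psi/a)$, because $\eta$ is convex, $\eta(0)=0$ and $a\leq b$.
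\end{proof}

For $k\in\mathbb Z$ put $I_k:=[2^k,2^{k+1})\cap(0,\lambda_0)$. Empty intervals are ignored below.

\begin{theorem}\label{thm:PR}
For all $t\in(0,\lambda_0)$,
\begin{equation}\label{eq:PR}
2b\,\eta\left(\frac{E(t)}b\right)\leq\frac1t\int_0^t\big(a(s)-a(t)\big)\,ds.
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\sum_{k\in\mathbb Z}\ \sup_{t\in I_k}\eta\left(\frac{E(t)}b\right)\leq\frac32.
\end{equation}
\end{theorem}
\begin{proof}
Let $B\supseteq A$ be given by Theorem \ref{thm:rep}. As $A_sx\in Bp(s)$, Theorem \ref{thm:CLB}(c) gives $E(t)\leq\frac1t\int_0^t\psi(s)\,ds$. By Jensen's inequality and Lemma \ref{lem:defect},
\[
2b\,\eta\left(\frac{E(t)}b\right)\leq\frac1t\int_0^t2b\,\eta\left(\frac{\psi(s)}b\right)ds\leq\int_0^t\frac st\,\big(-a'(s)\big)\,ds.
\]
Integration by parts gives \eqref{eq:PR}.

Now choose any points $t_k\in I_k$. If $s\in I_l$, then $\sum_{k:\,t_k\geq s}s/t_k\leq1+\sum_{k>l}2^{-k}s\leq3$. Summing the last display over the $t_k$, we get
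\[
2b\sum_k\eta\big(E(t_k)/b\big)\leq3\int_0^{\lambda_0}\big(-a'(s)\big)\,ds\leq3b.
\]
As the $t_k$ were arbitrary, \eqref{eq:sum} follows.
\end{proof}

The terms of the series \eqref{eq:sum} tend to $0$ in both directions. This gives the theorems of Plant and Reich, together with the following uniform version of both.

\begin{corollary}\label{cor:meta}
Let $0<\varepsilon\leq2b$ and $M:=\lfloor3/(2\eta(\varepsilon/b))\rfloor$. At most $M$ of the intervals $I_k$ contain a point $t$ with $E(t)\geq\varepsilon$. Consequently, for $g:\N\to\N$ and $\widetilde g(n):=n+g(n)+1$, there is an $n\leq\widetilde g^{(M)}(0)$ such that $E<\varepsilon$ on $I_k$ whenever $n\leq\lvert k\rvert\leq n+g(n)$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:sum}. So one of the $M+1$ disjoint blocks $[\widetilde g^{(i)}(0),\widetilde g^{(i+1)}(0))$, $0\leq i\leq M$, contains $\lvert k\rvert$ for no exceptional $k$.
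\end{proof}

\begin{remark}\label{rem:sharp}
The factor $2$ in \eqref{eq:PR} is optimal. For $X=\R$, $\eta(\varepsilon)=\varepsilon/2$, $A=\Id$ and $x=b=1$, both sides equal $t/2+O(t^2)$ as $t\to0$.

The order of $M$ is optimal in $\ell_q$ for $2\leq q<\infty$. By Clarkson's inequality we may take $\eta(\varepsilon)=(\varepsilon/2)^q/q$, so that $M=O(\varepsilon^{-q})$ for $b=1$. Given a set $K$ of $N$ integers, define $A$ on $\ell_q(K)$ by $(Az)_k:=2^{-k}z_k+N^{-1/q}$, and let $x=0$. Then $\norm{Ax}=1$ and
\[
(J_tx)_k=-\frac{tN^{-1/q}}{1+2^{-k}t},\qquad(S(t)x)_k=-2^kN^{-1/q}\big(1-e^{-2^{-k}t}\big).
\]
Hence $E(2^k)\geq(\frac12-\frac1e)N^{-1/q}>N^{-1/q}/8$ for all $k\in K$. So any $\lfloor(8\varepsilon)^{-q}\rfloor$ prescribed scales can be exceptional.
\end{remark}

\subsection{A rate for Plant's result}

As in \cite{Pis}, let $\lvert Ax\rvert:=\lim_{t\to0}a(t)$. Let $\varphi_1$ be a rate for this limit, so that $\lvert Ax\rvert-a(t)\leq\varepsilon$ for $0<t\leq\varphi_1(\varepsilon)<\lambda_0$.

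\begin{theorem}
If $0<\varepsilon\leq2b$, then $E(t)\leq\varepsilon$ for all $0<t\leq\varphi_1\big(2b\,\eta(\varepsilon/b)\big)$.
\end{theorem}
\begin{proof}
The right-hand side of \eqref{eq:PR} is at most $\lvert Ax\rvert-a(t)$, and $\eta$ is strictly increasing.
\end{proof}

The rate of \cite[Section 5.1]{Pis} additionally requires a modulus of uniform continuity for $\langle\cdot,\cdot\rangle_s$, which is a uniform smoothness assumption on $X$. In Hilbert space and for linear $\varphi_1$, it covers times up to order $\varepsilon^6$. The present rate covers times up to order $\varepsilon^2$.

\subsection{A rate for Reich's result}

Let $\lambda_0=\infty$, $\norm x\leq b$ and $d_A:=\inf\{\norm z\mid z\in\ran A\}$. As in \cite{Pis}, let $f$ be such that for each $\varepsilon>0$ there is a pair $(y,z)\in A$ with $\norm y\leq f(\varepsilon)$ and $\norm z\leq d_A+\varepsilon$.

\begin{theorem}
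Let $0<\varepsilon\leq2b$ and $\eta_*:=\eta(\varepsilon/b)$. Then $E(t)\leq\varepsilon$ for all
\[
t\geq\frac{4\big(b+f(b\eta_*)\big)}{b\eta_*}\log\frac2{\eta_*}.
\]
\end{theorem}
\begin{proof}
Choose $(y,z)$ for the error $b\eta_*$ and put $R:=b+f(b\eta_*)\geq\norm{x-y}$. By \eqref{eq:res}, $a(s)\leq\norm z+2R/s$. Also $a(t)\geq d_A$, since $A_tx\in\ran A$. Hence $a(s)-a(t)\leq b\eta_*+\min\{b,2R/s\}$.

Put $\sigma:=bt/(2R)$, so that $\sigma\geq(2/\eta_*)\log(2/\eta_*)>1$. Integrating, we see that the right-hand side of \eqref{eq:PR} is at most $b\eta_*+b(1+\log\sigma)/\sigma$. From $1+\log r\leq r$ with $r=\sigma\eta_*/2$ we get
\[
1+\log\sigma\leq\log(2/\eta_*)+\sigma\eta_*/2\leq\sigma\eta_*.
\]
Thus $\eta(E(t)/b)\leq\eta_*$, which gives the claim.
\end{proof}

In Hilbert space and for bounded $f$, this threshold has order $\varepsilon^{-2}\log(1/\varepsilon)$, whereas that of \cite[Section 5.2]{Pis} has order $\varepsilon^{-5}$.

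\subsection{Logical remarks}

We finish by explaining how Theorem \ref{thm:meta3} predicts a rate of metastability as in Corollary \ref{cor:meta}. For simplicity, assume the range condition with $\lambda_0=\infty$. Fix a rational $\varepsilon>0$ and a function $g$. For each $k\in\mathbb Z$ take a real variable $t_k$ and a pair of graph variables $(y_k,w_k)$, with the premises $2^k\leq t_k\leq2^{k+1}$ and $y_k+t_kw_k=x_0$. Put
\[
Q_n:=\min_{n\leq\lvert k\rvert\leq n+g(n)}\big(\varepsilon t_k-\norm{y_k-S(\lvert t_k\rvert)x_0}\big).
\]
This elementary statement holds in uniformly convex spaces by the theorems of Plant and Reich. Under its premises, all its variables are bounded in terms of any $b\geq\norm{x_0},\norm{v_0}$. So Theorem \ref{thm:meta3} yields a computable bound depending only on $\varepsilon,g,b,\eta$, although the original proofs use semicontinuity arguments.

The moduli used in \cite{Pis} thus play different roles. The modulus for $\langle\cdot,\cdot\rangle_s$ is not needed at all. The data $\varphi_1$ and $f$ are not needed for metastability. For rates of convergence some information of their kind is indispensable, since by Remark \ref{rem:sharp} no such rate can depend on $\varepsilon,b,\eta$ alone.

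\end{document}
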